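\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Bel}{Bel}
\DeclareMathOperator{\GH}{GH}
\DeclareMathOperator{\AU}{AU}

\title[The uncertainty of a belief function]{The uncertainty of a belief function:\\ from subadditivity to a spectrum of entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

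\begin{document}

\begin{abstract}
An observation often locates an unknown state only within a set. The law of this random set is a belief function, in the sense of Dempster and Shafer. How should its uncertainty be measured? For probabilities, Acz\'el, Forte and Ng (1974) determined all additive and subadditive measures. For belief functions, dozens of measures have been proposed, but no such classification was known.

\smallskip

We give the classification, for measures that are monotone under information and under coarsening, and small on nearly certain coins. They are exactly the mixtures of a one-parameter family of maximum entropies, which runs from the generalized Hartley measure to the upper entropy. The mixing measure is unique. The main step shows that a random coarsening erases almost all the structure of the overlaps between the possible observations.

\smallskip

It follows that none of these measures defines a mutual information that detects every dependence. We prove that this becomes possible once the coarsening axiom is dropped. We construct an extension of Shannon entropy that is continuous, strictly monotone, additive and strictly subadditive, which solves a problem of Jirou\v{s}ek and Kratochv\'il (2025).
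\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

Suppose that a state belongs to a finite set \(\Omega\), the \emph{frame}, and that an observation reveals only a nonempty set \(S\subseteq\Omega\) containing it. Two things are then uncertain: which set will be observed, and which of its points is the state. How much uncertainty is there altogether?

\smallskip

For a simple instance, take a poll in which half of the respondents answer ``no'' and the other half decline to answer. Then \(S=\{0\}\) or \(S=\{0,1\}\), with equal probabilities. One may count one bit for each missing answer, which gives \(1/2\) bit per respondent. One may also note that the opinions could be evenly split, which gives \(1\) bit.

\smallskip

The same question arises in other settings.
\begin{itemize}
\item A lifetime is known only to lie between two inspections.
\item A classifier returns a set of candidate labels.
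\item A witness is reliable with a known probability, and otherwise the testimony excludes nothing.
\end{itemize}

Throughout, a \emph{random set} is a random nonempty subset of a finite frame, and \(\log\) has base \(2\). In the theory of \citet{Dempster} and \citet{Shafer}, the law of \(S\) is described by any one of its \emph{mass}, \emph{belief} and \emph{plausibility functions},
\[m_S(A)=\PP(S=A),\qquad \Bel_S(A)=\PP(S\subseteq A),\qquad \Pl_S(A)=\PP(S\cap A\neq\emptyset).\]
The sets of positive mass are called \emph{focal}. A probability distribution corresponds to a random singleton \(\{X\}\), whose uncertainty is measured by the Shannon entropy \(H(X)\). By a theorem of \citet{AFN}, this is essentially the only measure that is additive for independent variables and subadditive for dependent ones. We ask for the corresponding theorem for random sets.

\begin{prob}\label{prob:class}
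Determine all monotone, additive and subadditive measures of the uncertainty of a belief function.
\end{prob}

Two such measures are classical. A \emph{selection} of \(S\) is a random point \(X\), jointly distributed with \(S\), such that \(X\in S\). The \emph{generalized Hartley measure} \citep{DP} and the \emph{upper entropy}, or \emph{aggregate uncertainty} \citep{MI,HK}, are
\[\GH(S)=\EE\log|S|\qquad\text{and}\qquad \AU(S)=\max\{H(X):X\text{ is a selection of }S\}.\]
They give the two answers in the poll. Whether there are other measures is a question that goes back to \citet{Harmanec}; see also \citet{Klir} and \citet{BK}.

\smallskip

One reason to want subadditivity is that it makes mutual information nonnegative. To learn a model from data, one also wants mutual information to vanish only under independence. This property is called \emph{strict subadditivity}. \citet{JK} examined twenty-five proposed entropies, and found none that is both strictly subadditive and monotone.

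\begin{prob}[Mutual information]\label{prob:mi}
Does Shannon entropy have an extension to belief functions that is additive, strictly subadditive, and decreases when the belief function becomes more informative?
\end{prob}

\subsection{The axioms}

For random sets on the same frame, write \(S\preceq T\) if \(\Pl_S\leq\Pl_T\). This means that \(S\) is at least as informative as \(T\): every interval \([\Bel_S(A),\Pl_S(A)]\) is contained in the corresponding interval of \(T\). The \emph{marginals} of a random set \(S\subseteq\Omega_1\times\Omega_2\) are its projections \(S_1,S_2\).

\begin{defn}\label{dfn:measure}
An \emph{uncertainty measure} assigns a real number \(U(S)\) to the law of every random set, on every frame, subject to the following axioms.
\begin{itemize}
\item \emph{Monotonicity:} \(U(S)\leq U(T)\) whenever \(S\preceq T\).
\item \emph{Coarsening:} \(U(\varphi(S))\leq U(S)\) for every map \(\varphi\) between frames.
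\item \emph{Additivity:} \(U(S\times T)=U(S)+U(T)\) whenever \(S\) and \(T\) are independent.
\item \emph{Subadditivity:} \(U(S)\leq U(S_1)+U(S_2)\) for every \(S\subseteq\Omega_1\times\Omega_2\).
\item \emph{Smallness:} \(U(\{B_\eps\})\to0\) as \(\eps\to0\), where \(B_\eps\) is a Bernoulli variable with mean \(\eps\).
\end{itemize}
\end{defn}

An injection has a left inverse, so coarsening implies \emph{invariance}: \(U(\varphi(S))=U(S)\) for injective \(\varphi\). Given invariance, coarsening says exactly that a marginal is never more uncertain than the joint random set. The only continuity assumption is smallness, and it concerns ordinary coins alone.

\subsection{The selection entropies}

For \(\theta\in[0,1]\), define the \emph{selection entropy}
\begin{equation}\label{eq:Utheta}
U_\theta(S)=\max\big\{\theta H(X)+(1-\theta)H(X\mid S):X\text{ is a selection of }S\big\}.
\end{equation}
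Thus \(U_0=\GH\) and \(U_1=\AU\). For intermediate \(\theta\), a single selection has to be spread out both over the frame and within the observed set. These two aims may conflict. In the poll, \(U_{1/2}\approx0.689\), while the average of \(U_0\) and \(U_1\) is \(0.75\) (Example~\ref{exm:poll}).

\begin{mainthm}[see Theorem~\ref{thm:class}]\label{main:class}
The uncertainty measures are exactly the mixtures
\[U(S)=\int_{[0,1]}U_\theta(S)\,d\mu(\theta),\]
where \(\mu\) is a finite nonnegative Borel measure. The measure \(\mu\) is uniquely determined by \(U\).
\end{mainthm}

This solves Problem~\ref{prob:class}. The uncertainty measures form a cone with a continuum of extreme rays, and the two classical measures are its endpoints.

\smallskip

Let \(a\) be the value of \(U\) on a fair coin, and \(b\) its value on the deterministic set \(\{0,1\}\). We call \((a,b)\) the \emph{units} of \(U\). By Theorem~\ref{main:class}, a measure with these units exists exactly when \(0\leq a\leq b\), and it is unique exactly when \(a=0\) or \(a=b\) (Corollary~\ref{cor:units}). In particular, up to scale, \(\GH\) is the only uncertainty measure that vanishes on probabilities.

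\subsection{Mutual information}

Call \(S\subseteq\Omega_1\times\Omega_2\) a \emph{product} if \(S=S_1\times S_2\) almost surely and \(S_1,S_2\) are independent. Equivalently, its mass function is obtained from its marginals by Dempster's rule. A functional is \emph{strictly subadditive} if it is subadditive, with strict inequality whenever \(S\) is not a product. It is \emph{strictly monotone} if it is monotone, with strict inequality whenever the two laws differ.

\begin{mainthm}[see Corollary~\ref{cor:nomi} and Theorem~\ref{thm:mi}]\label{main:mi}
No uncertainty measure is strictly subadditive. However, for every \(b>1\) there is an invariant, continuous, strictly monotone, additive and strictly subadditive functional \(V\) such that
\[V(\{X\})=H(X)\qquad\text{and}\qquad V(A)=b\log|A|\]
for every random point \(X\) and every deterministic set \(A\). There is no such functional for \(b\leq1\).
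\end{mainthm}

Thus Problem~\ref{prob:mi} has a positive answer. Every invariant solution, however, must sometimes rate a marginal as more uncertain than the joint random set.

\subsection{Related literature}

\subsubsection{Axioms for belief functions}

\citet{PB} survey sixty-five proposed measures. The axiomatic works closest to ours are those of \citet{Harmanec} and \citet{BK}. Harmanec fixes the units \(a=b=1\) and proves that \(\AU\) is the smallest measure satisfying his axioms. He assumes continuity, uses a weaker form of monotonicity, and has no coarsening axiom, so our results do not apply to his list as it stands. Definition~\ref{dfn:measure} is modeled on the treatment of total uncertainty by Bronevich and Klir. The sum \(\AU+\GH\) is due to \citet{MI}. \citet{Ramer} characterized \(\GH\) using a branching axiom, which we do not need.

\subsubsection{Entropy and Dempster's rule}

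\citet{JS16,JS18} propose an entropy that is not subadditive, and ask whether their requirements are compatible with subadditivity. We return to this question in Appendix~\ref{app:dempster}. \citet{Shenoy} defines a mutual information from the \emph{decomposable entropy}. That entropy is zero under complete ignorance, so it is not monotone.

\subsubsection{Comparison of large samples}

The outline of our proof follows \citet{MPST}. They compare large samples from two statistical experiments, and deduce that additive monotone divergences are mixtures of R\'enyi divergences. For random sets, the difficulty is that \(\preceq\) is sensitive to the way in which the focal sets overlap. We remove this sensitivity by a random coarsening (Lemma~\ref{lem:random}). It adapts the probabilistic construction of dispersers \citep[see][]{RT}, with a tail bound of the kind proved by \citet{GLSS}.

\subsection{Organization}

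Section~\ref{sct:selection} identifies the optimal selection and verifies the axioms for \(U_\theta\). Section~\ref{sct:compare} proves that the selection entropies control every uncertainty measure, and Section~\ref{sct:class} derives the classification. Section~\ref{sct:mi} treats mutual information. Appendix~\ref{app:typical} contains two estimates on typical sequences, and Appendix~\ref{app:dempster} expresses \(V\) through Dempster's rule.

\section{Selections and maximum entropy}\label{sct:selection}

\subsection{The optimal selection}

A selection is specified by its kernel \(\kappa(x\mid A)=\PP(X=x\mid S=A)\), where \(A\) is focal and \(x\in A\). The kernels form a polytope, on which \(H(X)\) and \(H(X\mid S)\) are continuous and concave. Hence the maximum in \eqref{eq:Utheta} is attained. As a maximum of affine functions with bounded slopes, \(\theta\mapsto U_\theta(S)\) is convex and continuous. The \emph{support} of \(S\) is the union of its focal sets.

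\begin{prop}\label{prop:dual}
Let \(0\leq\theta<1\) and put \(\beta=\theta/(1-\theta)\). The optimal kernel in \eqref{eq:Utheta} is unique. The law \(p\) of the optimal selection is positive on the support of \(S\), and
\begin{equation}\label{eq:kernel}
\kappa(x\mid A)=\frac{p(x)^{-\beta}}{\sum_{y\in A}p(y)^{-\beta}},\qquad x\in A.
\end{equation}
For every probability \(q\) that is positive on the support of \(S\),
\begin{equation}\label{eq:dual}
U_\theta(S)\leq(1-\theta)\,\EE\log\sum\nolimits_{x\in S}q(x)^{-\beta},
\end{equation}
with equality for \(q=p\).
\end{prop}

\begin{proof}
The term \(H(X\mid S)\) is strictly concave in \(\kappa\), which gives uniqueness. Suppose that an entry of \(\kappa\) vanishes, and move \(\kappa\) toward the uniform kernel. Then \(H(X\mid S)\) increases with infinite initial slope, while \(H(X)\), being concave, decreases at most linearly. So all entries of the optimal kernel are positive. The first-order conditions now say that \(\theta\log p(x)+(1-\theta)\log\kappa(x\mid A)\) is constant over \(x\in A\). This is \eqref{eq:kernel}.

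\smallskip

For any selection \(X\), two applications of Gibbs' inequality give
\[\theta H(X)+(1-\theta)H(X\mid S)\leq(1-\theta)\big(\EE\log q(X)^{-\beta}+H(X\mid S)\big)\leq(1-\theta)\,\EE\log\sum\nolimits_{x\in S}q(x)^{-\beta}.\]
For the optimal selection and \(q=p\), both steps are equalities, the second by \eqref{eq:kernel}.
\end{proof}

Thus the optimal selection conditions a single weight function on the observed set, and the weights are calibrated against the marginal that they produce.

\begin{exm}\label{exm:poll}
In the poll, put \(t=\kappa(1\mid\{0,1\})\), so that \(p=(1-t/2,t/2)\). For \(\theta=1/2\), equation \eqref{eq:kernel} reads \(t/(1-t)=(2-t)/t\). Hence \(t=2/3\), and \eqref{eq:dual} gives \(U_{1/2}=\frac14\log\frac{27}{4}\).
\end{exm}

\subsection{Verification of the axioms}

For \(\theta=0\), the monotonicity in the next proposition is known; see \citet{AM}.

\begin{prop}\label{prop:axioms}
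Every \(U_\theta\) is an uncertainty measure, with
\begin{equation}\label{eq:values}
U_\theta(\{X\})=\theta H(X)\qquad\text{and}\qquad U_\theta(A)=\log|A|.
\end{equation}
For \(\theta<1\) it is strictly monotone.
\end{prop}

\begin{proof}
The values \eqref{eq:values} are immediate, and they give smallness.

\smallskip

If \(X=(X_1,X_2)\) is a selection of \(S\subseteq\Omega_1\times\Omega_2\), then \(X_i\) is a selection of \(S_i\), and
\[H(X)\leq H(X_1)+H(X_2),\qquad H(X\mid S)\leq H(X_1\mid S_1)+H(X_2\mid S_2).\]
This proves subadditivity. When \(S\) is a product, independent optimal pairs \((S_i,X_i)\) give equality, which proves additivity.

\smallskip

For coarsening, let \(Y\) be a selection of \(\varphi(S)\), drawn independently of \(S\) given \(\varphi(S)\). Let \(X\) be the first point of \(S\cap\varphi^{-1}(Y)\) in a fixed order. Since \(Y=\varphi(X)\), we have \(H(X)\geq H(Y)\) and \(H(X\mid S)\geq H(Y\mid S)=H(Y\mid\varphi(S))\).

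\smallskip

For monotonicity, let \(S\preceq T\) and \(\theta<1\). The support of \(T\) contains that of \(S\), so we may take it as the frame \(\Omega\). Let \(p\) be the law of the optimal selection of \(T\). Put \(f(x)=-\beta\ln p(x)+G_x\), where the \(G_x\) are independent standard Gumbel variables, centered to have mean zero. The log-sum formula of discrete choice \citep{McFadden} states that
\[\ln\sum\nolimits_{x\in A}p(x)^{-\beta}=\EE\max\nolimits_{x\in A}f(x).\]
Decomposing \(f\) along its upper level sets gives
\[\max_Af=\min_\Omega f+\sum_{\emptyset\neq B\subsetneq\Omega}\Big(\min_Bf-\max_{\Omega\setminus B}f\Big)^+\mathbf 1_{\{A\cap B\neq\emptyset\}}.\]
Each coefficient in the sum has a finite and positive expectation \(c_B\). Apply \eqref{eq:dual} with \(q=p\) to both \(S\) and \(T\). Since it is an equality for \(T\), we obtain
\[U_\theta(T)-U_\theta(S)\geq\frac{1-\theta}{\ln2}\sum_{\emptyset\neq B\subsetneq\Omega}c_B\big(\Pl_T(B)-\Pl_S(B)\big).\]
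The plausibility function determines the law, so \(U_\theta\) is strictly monotone. Letting \(\theta\to1\) gives the monotonicity of \(U_1\).
\end{proof}

\section{Comparison of random sets}\label{sct:compare}

Fix an uncertainty measure \(U\), and put \(b=U(\{0,1\})\). The following theorem is the main step toward the classification.

\begin{thm}\label{thm:compare}
Let \(S\) and \(T\) be random sets, possibly on different frames. If \(U_\theta(S)\leq U_\theta(T)\) for every \(\theta\in[0,1]\), then \(U(S)\leq U(T)\).
\end{thm}

Write \(S^n\) for the product of \(n\) independent copies of \(S\), and \([N]=\{1,\dots,N\}\). We will enlarge \(T^n\) slightly, and then coarsen it so that its plausibility dominates that of \(S^n\) outside a rare event.

\smallskip

By additivity and invariance, \(U\) vanishes on a deterministic singleton. Mapping the frame to a point, or embedding it in \(\{0,1\}^d\) and using monotonicity and additivity, we get
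\begin{equation}\label{eq:range}
0\leq U(S)\leq bd\qquad\text{whenever }|\Omega|\leq2^d.
\end{equation}

\subsection{Rare events}

Let \(D_\eps\) equal \(\{0,1\}\) with probability \(\eps\) and \(\{0\}\) otherwise. Put \(\eta(\eps)=U(D_\eps)\).

\begin{lem}\label{lem:eta}
We have \(\eta(\eps)\to0\) as \(\eps\to0\).
\end{lem}

\begin{proof}
Fix \(n\), and let \(\eps\) be so small that \(\delta=n2^n\eps\leq1\). Let \(X\) be uniform on \(\{0,1\}^n\) with probability \(\delta\), and zero otherwise. A nonempty set \(A\) that avoids zero meets \(D_\eps^n\) with probability at most \(n\eps\), and it contains \(X\) with probability at least \(\delta2^{-n}=n\eps\). Hence \(D_\eps^n\preceq\{0,X\}\).

The set \(\{0,X\}\) is the image of \(\{0,1\}\times\{X\}\) under \((t,x)\mapsto tx\). The axioms therefore give
\[n\eta(\eps)\leq b+U(\{X\})\leq b+nU(\{B_{\delta/2}\}).\]
By smallness, \(\limsup_{\eps\to0}\eta(\eps)\leq b/n\). This holds for every \(n\).
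\end{proof}

\begin{lem}\label{lem:rare}
Let \(S,T\) be random sets on a frame \(\Omega\) with \(|\Omega|<2^d\). Let \(E\) be an event of probability at least \(1-\eps\), such that
\[\PP(E,\ S\cap A\neq\emptyset)\leq\Pl_T(A),\qquad A\subseteq\Omega.\]
Then \(U(S)\leq U(T)+b+d\eta(\eps)\).
\end{lem}

\begin{proof}
Add a point \(*\) to the frame. Put \((S',S'')=(S,\{*\})\) on \(E\), and \((S',S'')=(\{*\},S)\) off \(E\). Any map that sends \((x,*)\) and \((*,x)\) to \(x\), for all \(x\in\Omega\), carries \(S'\times S''\) to \(S\). Coarsening and subadditivity give \(U(S)\leq U(S')+U(S'')\).

By hypothesis, \(S'\preceq T\cup\{*\}\). The latter is an image of \(T\times\{0,1\}\), so \(U(S')\leq U(T)+b\). Next, embed \(\Omega\cup\{*\}\) in \(\{0,1\}^d\), sending \(*\) to zero. Each of the \(d\) marginals of \(S''\) contains \(1\) with probability at most \(\eps\), so it is \(\preceq D_\eps\). Hence \(U(S'')\leq d\eta(\eps)\).
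\end{proof}

\subsection{Random coarsenings}

Suppose that every point has plausibility at most \(1/s\). Then \(\Pl(A)\leq\min\{1,|A|/s\}\), by the union bound. We show that a random set that is large and well spread has a coarsening that nearly attains this bound for all \(A\) at once, however its focal sets overlap.

\smallskip

We use the inequality of \citet{Finner}. Let \((\xi_y)_{y\in\Gamma}\) be finitely many independent variables. For each \(C\subseteq\Gamma\), let \(F_C\geq0\) be a function of \((\xi_y)_{y\in C}\), and let \(w_C\geq0\). If \(\sum_{C\ni y}w_C\leq1\) for every \(y\), then
\begin{equation}\label{eq:finner}
\EE\prod\nolimits_CF_C^{w_C}\leq\prod\nolimits_C(\EE F_C)^{w_C}.
\end{equation}

\begin{lem}\label{lem:random}
Let \(T\subseteq\Gamma\) be a random set with \(|T|\geq K\) almost surely, and with \(\PP(y\in T)\leq\rho\) for every \(y\). Let \(0<\eps<1/2\), and let \(N,s\) be positive integers such that
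\begin{equation}\label{eq:conditions}
Ks\geq N/\eps\qquad\text{and}\qquad\rho s\ln(3N)\leq\eps^2/2.
\end{equation}
Then there is a map \(\varphi:\Gamma\to[N]\) such that
\[\Pl_{\varphi(T)}(A)\geq(1-2\eps)\min\{1,|A|/s\},\qquad A\subseteq[N].\]
\end{lem}

\begin{proof}
Choose the values \(\varphi(y)\) independently and uniformly. All probabilities in this proof refer to this choice. Fix \(A\) of size \(\ell\), with \(1\leq\ell\leq s\). For a focal set \(C\), let \(I_C\) indicate that \(\varphi(C)\) meets \(A\). Then
\[\EE I_C\geq1-e^{-K\ell/N}\geq1-e^{-\ell/(s\eps)}\geq(1-e^{-1/\eps})\ell/s\geq(1-\eps)\ell/s,\]
where the third inequality is by concavity.

Put \(W=\Pl_{\varphi(T)}(A)=\sum_Cm_T(C)I_C\). The weights \(w_C=m_T(C)/\rho\) satisfy the hypothesis of \eqref{eq:finner}, and their sum is \(1/\rho\). Taking \(F_C=e^{-\eps I_C}\), we get
\[\EE e^{-\eps W/\rho}\leq\exp\Big(-(1-e^{-\eps})(1-\eps)\frac{\ell}{\rho s}\Big).\]
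Since \((1-e^{-\eps})(1-\eps)\geq\eps-3\eps^2/2\), Markov's inequality yields
\[\PP\big(W<(1-2\eps)\ell/s\big)\leq\exp\Big(-\frac{\eps^2\ell}{2\rho s}\Big)\leq(3N)^{-\ell}.\]
There are at most \(N^\ell\) sets of size \(\ell\), and \(\sum_{\ell\geq1}3^{-\ell}<1\). So some \(\varphi\) works for all sets of size at most \(s\). It also works for larger sets, since each contains a set of size \(s\).
\end{proof}

\subsection{Proof of the comparison theorem}

The next two lemmas describe \(S^n\) from above and \(T^n\) from below. They are proved in Appendix~\ref{app:typical}. In both, \(\gamma>0\) and \(0<\eps<1/2\) are fixed, and \(L=2^{\gamma n}\).

\begin{lem}\label{lem:upper}
Let \(S\subseteq\Omega\) be a random set. For all large \(n\), there are an event \(E\) of probability at least \(1-\eps\) and a partition of \(\Omega^n\) into \(J\leq L/2\) classes \(C_1,\dots,C_J\), with the following properties. The probability \(\PP(E,\ x\in S^n)\) has a constant value \(p_j\) for \(x\in C_j\). If \(p_j>0\), then \(S\) has a selection \(X\) with
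\[|C_j|\leq2^{nH(X)}L\qquad\text{and}\qquad p_j|C_j|\leq2^{nH(X\mid S)}L.\]
\end{lem}

\begin{lem}\label{lem:lower}
Let \(T\subseteq\Gamma\) be a random set. For all large \(n\), the following holds for every selection \(Y\) of \(T\). Put \(h=H(Y)\) and \(v=H(Y\mid T)\). There are an event \(G\) of probability at least \(1-\eps\) and a subset \(T'\subseteq T^n\), both determined by \(T^n\), such that
\[|T'|\geq\frac{2^{nv}}{2L}\ \text{ on }G,\qquad\PP(y\in T'\mid G)\leq2L^2\,2^{-n(h-v)}\ \text{ for every }y\in\Gamma^n.\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We first show that for every selection \(X\) of \(S\) there is a selection \(Y\) of \(T\) with
\begin{equation}\label{eq:dominate}
H(X)\leq H(Y)\qquad\text{and}\qquad H(X\mid S)\leq H(Y\mid T).
\end{equation}
Consider the points of \(\mathbb R^2\) that lie coordinatewise below \((H(Y),H(Y\mid T))\) for some \(Y\). They form a closed convex set, since both entropies are continuous and concave in the kernel. If \((H(X),H(X\mid S))\) were outside this set, a linear functional would separate it strictly. The coefficients of that functional must be nonnegative, so they can be normalized to \((\theta,1-\theta)\). Then \(U_\theta(S)>U_\theta(T)\), contrary to the hypothesis.

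\smallskip

Fix a rational \(\gamma>0\) and \(0<\eps<1/4\). Let \(n\) be large, with \(\gamma n\) an integer. Let \(Z\) be uniform on \([L^3]\) and independent of \(T^n\), and put
\[\widetilde T=T^n\times\{Z\}\times[L^4].\]
Take \(E\), \(C_j\) and \(p_j\) from Lemma~\ref{lem:upper}.

\smallskip

We first treat a single class. Fix \(j\) with \(p_j>0\), and put \(N=|C_j|\). By Lemma~\ref{lem:upper} and \eqref{eq:dominate}, there is a selection \(Y\) of \(T\) whose entropies \(h=H(Y)\) and \(v=H(Y\mid T)\) satisfy
\begin{equation}\label{eq:class}
N\leq2^{nh}L\qquad\text{and}\qquad p_jN\leq2^{nv}L.
\end{equation}
Take \(G\) and \(T'\) from Lemma~\ref{lem:lower}. We apply Lemma~\ref{lem:random} to \(T'\times\{Z\}\times[L^4]\), conditioned on \(G\), with
\[K=\tfrac12\,2^{nv}L^3,\qquad\rho=\tfrac2L\,2^{-n(h-v)},\qquad s=\big\lceil N2^{-nv}L^{-2}\big\rceil.\]
We have \(Ks\geq NL/2\). Since \(h\geq v\), \eqref{eq:class} gives \(s\leq2\cdot2^{n(h-v)}\), and so \(\rho s\leq4/L\). Also \(N\leq|\Omega|^n\). Thus \eqref{eq:conditions} holds for all large \(n\), uniformly in \(j\).

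Moreover, either \(s=1\), or \(s\leq2N2^{-nv}L^{-2}\). In the second case \eqref{eq:class} gives \(sJp_j\leq2J/L\leq1\). In both cases \(\min\{1,\ell/s\}\geq\min\{1,Jp_j\ell\}\) for every integer \(\ell\geq0\). Since \(T'\subseteq T^n\) and \(\PP(G)\geq1-\eps\), we obtain a map \(\varphi_j\) from the frame of \(\widetilde T\) to \(C_j\) with
\begin{equation}\label{eq:oneclass}
\Pl_{\varphi_j(\widetilde T)}(B)\geq(1-3\eps)\min\{1,Jp_j|B|\},\qquad B\subseteq C_j.
\end{equation}

\smallskip

We now combine the classes. Define a map \(\varphi\) from the frame of \(\widetilde T\times[L]\) to \(\Omega^n\) by \(\varphi(y,j)=\varphi_j(y)\) when \(j\leq J\) and \(p_j>0\), and arbitrarily otherwise. Put \(R=\varphi(\widetilde T\times[L])\). By coarsening, additivity and \eqref{eq:range},
\[U(R)\leq nU(T)+8b\gamma n.\]
The set \(R\) contains every \(\varphi_j(\widetilde T)\). So for every \(A\subseteq\Omega^n\), the union bound and \eqref{eq:oneclass} give
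\[\PP(E,\ S^n\cap A\neq\emptyset)\leq\min\Big\{1,\sum_jp_j|A\cap C_j|\Big\}\leq\max_j\min\{1,Jp_j|A\cap C_j|\}\leq\frac{\Pl_R(A)}{1-3\eps}.\]
Intersect \(E\) with an event of probability \(1-3\eps\) that is independent of everything else. The resulting event has probability at least \(1-4\eps\), and it satisfies the hypothesis of Lemma~\ref{lem:rare} for \(S^n\) and \(R\), with \(d=n|\Omega|\). Therefore
\[nU(S)\leq nU(T)+8b\gamma n+b+n|\Omega|\,\eta(4\eps).\]
Divide by \(n\) and let \(n\to\infty\). Then let \(\gamma,\eps\to0\), using Lemma~\ref{lem:eta}.
\end{proof}

\section{The classification}\label{sct:class}

\subsection{The mixing measure}

The mixing measure can be read from a family of test sets. For \(c\in[0,1]\), let \(S_{c,n}=A\cup\{Z\}\), where \(A\) is a fixed set of size \(2^{\lfloor cn\rfloor}\) and \(Z\) is uniform on a disjoint set of size \(2^n\). Then
\begin{equation}\label{eq:test}
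\max\{\lfloor cn\rfloor,\theta n\}\leq U_\theta(S_{c,n})\leq\max\{\lfloor cn\rfloor,\theta n\}+1.
\end{equation}
For the lower bound, select either a uniform point of \(A\) or the point \(Z\). For the upper bound, a selection with \(\PP(X\in A)=\lambda\) satisfies
\[H(X)\leq1+\lambda\lfloor cn\rfloor+(1-\lambda)n\qquad\text{and}\qquad H(X\mid S_{c,n})\leq1+\lambda\lfloor cn\rfloor.\]

\begin{thm}\label{thm:class}
The map \(\mu\mapsto\int U_\theta\,d\mu(\theta)\) is a bijection from the finite nonnegative Borel measures on \([0,1]\) onto the uncertainty measures. The measure corresponding to \(U\) is determined by
\begin{equation}\label{eq:recover}
\int\max\{c,\theta\}\,d\mu(\theta)=\lim_{n\to\infty}\frac{U(S_{c,n})}{n},\qquad c\in[0,1].
\end{equation}
\end{thm}

\begin{proof}
Every mixture is an uncertainty measure by Proposition~\ref{prop:axioms}, and it satisfies \eqref{eq:recover} by \eqref{eq:test}. The functions \(\theta\mapsto\max\{c,\theta\}\) span the continuous piecewise linear functions, which are dense in \(C[0,1]\). So the map is injective.

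\smallskip

Now let \(U\) be an uncertainty measure. Write \(f_S(\theta)=U_\theta(S)\), and let \(\mathcal D\) be the set of functions \((f_S-f_T)/k\), with \(S,T\) random sets and \(k\) a positive integer. By additivity, \(\mathcal D\) is a vector space over \(\mathbb Q\). It contains the constant function \(1=f_{\{0,1\}}\). Its closure in \(C[0,1]\) is a real vector space, which contains every function \(\max\{c,\theta\}\) by \eqref{eq:test}. Hence \(\mathcal D\) is dense. Define
\[\Lambda\Big(\frac{f_S-f_T}{k}\Big)=\frac{U(S)-U(T)}{k}.\]

Suppose that \((f_S-f_T)/k=(f_{S'}-f_{T'})/k'\). Then the independent products \(S^{k'}\times(T')^k\) and \((S')^k\times T^{k'}\) have the same selection entropies. By Theorem~\ref{thm:compare} they have the same value of \(U\), so \(\Lambda\) is well defined. It is \(\mathbb Q\)-linear by additivity. By Theorem~\ref{thm:compare} again, it is nonnegative on nonnegative functions.

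Since \(\Lambda(1)=b\), comparison with rational constants gives \(|\Lambda(f)|\leq b\|f\|_\infty\). Therefore \(\Lambda\) extends by continuity to a positive linear functional on \(C[0,1]\). The Riesz representation theorem provides \(\mu\) with \(U(S)=\Lambda(f_S)=\int U_\theta(S)\,d\mu(\theta)\).
\end{proof}

\subsection{Prescribed units}

\begin{cor}\label{cor:units}
An uncertainty measure with units \((a,b)\) exists if and only if \(0\leq a\leq b\). When \(b>0\), every such measure satisfies
\[b\,U_{a/b}\leq U\leq a\AU+(b-a)\GH,\]
and both bounds are uncertainty measures with these units. The measure is unique if and only if \(a=0\), when it is \(b\GH\), or \(a=b\), when it is \(b\AU\).
\end{cor}

\begin{proof}
By \eqref{eq:values}, \(a=\int\theta\,d\mu\) and \(b=\mu([0,1])\). These two numbers determine \(\mu\) exactly when \(a\in\{0,b\}\). The bounds follow from the convexity of \(\theta\mapsto U_\theta(S)\).
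\end{proof}

\section{Mutual information}\label{sct:mi}

\subsection{An undetected dependence}

\begin{cor}\label{cor:nomi}
No uncertainty measure is strictly subadditive.
\end{cor}

\begin{proof}
Let \(S\) be all of \(\{0,1\}^2\) with probability \(1/2\), and a uniformly random singleton otherwise. It is not a product, since its marginals always have the same random size. For \(S\) and for each marginal, a uniform point of the observed set is uniform on the frame. This selection therefore maximizes both terms of \eqref{eq:Utheta}, and
\[U_\theta(S)=1+\theta=U_\theta(S_1)+U_\theta(S_2).\]
By Theorem~\ref{thm:class}, \(U(S)=U(S_1)+U(S_2)\) for every uncertainty measure \(U\).
\end{proof}

\subsection{Repeated selections}

The dependence in this example becomes visible when several points are drawn from the same observed set. For \(x\in\Omega^k\), write \(R(x)=\{x_1,\dots,x_k\}\), and define
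\begin{equation}\label{eq:Vk}
V_k(S)=\max\big\{H(X):X\text{ is a random point of }\Omega^k\text{ with }R(X)\preceq S\big\}.
\end{equation}
Call such an \(X\) \emph{admissible} for \(S\). The admissible laws form a polytope. It is nonempty, because any \(k\) points drawn from \(S\) are admissible.

\begin{lem}\label{lem:Vk}
Each \(V_k\) is invariant, continuous, monotone, additive and subadditive. It equals the Shannon entropy on random singletons, and \(k\log|A|\) on a deterministic set \(A\).
\end{lem}

\begin{proof}
Monotonicity is immediate. The entries of an admissible tuple lie in the support of \(S\), which gives invariance and the value on deterministic sets. If \(S\) is a random singleton and \(X\) is admissible, then
\[\EE|R(X)|=\sum\nolimits_x\Pl_{R(X)}(\{x\})\leq\sum\nolimits_x\Pl_S(\{x\})=1.\]
Hence \(R(X)\) is a singleton with the same law as \(S\), and \(H(X)\) is the entropy of that law.

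\smallskip

Projections preserve \(\preceq\). So a tuple admissible for \(S\subseteq\Omega_1\times\Omega_2\) projects to tuples admissible for \(S_1\) and \(S_2\), and subadditivity follows from that of \(H\). For independent \(S\) and \(T\),
\[\Pl_{S\times T}(A)=\EE\,\Pl_S\big(\{x:(\{x\}\times T)\cap A\neq\emptyset\}\big).\]
Thus independent products preserve \(\preceq\) in each factor. If \(X\) and \(Y\) are independent optimal tuples for \(S\) and \(T\), then the pairs \((X_i,Y_i)\) lie in \(R(X)\times R(Y)\preceq S\times T\). They form an admissible tuple of entropy \(V_k(S)+V_k(T)\), which proves additivity.

\smallskip

Finally, view \(V_k\) as a function of the mass function on a fixed frame. It is upper semicontinuous by compactness. It is also concave, since the constraints are linear and \(H\) is concave. If \(m_n\to m\), we can write \(m_n=(1-\eps_n)m+\eps_nm_n'\), with mass functions \(m_n'\) and \(\eps_n\to0\). Then \(V_k(m_n)\geq(1-\eps_n)V_k(m)\), which gives lower semicontinuity.
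\end{proof}

Let \(H(S)=-\sum_Am_S(A)\log m_S(A)\) be the entropy of \(S\) as a random variable, which was considered by \citet{Nguyen}. The sequence \(V_k(S)\) determines both \(\GH(S)\) and \(H(S)\).

\begin{lem}\label{lem:limit}
For every random set \(S\), we have \(V_k(S)=k\GH(S)+H(S)+o(1)\) as \(k\to\infty\).
\end{lem}

\begin{proof}
Given \(S\), let \(X\) consist of \(k\) independent uniform points of \(S\). Then
\[V_k(S)\geq H(X)=k\GH(S)+H(S)-H(S\mid X).\]
Since \(\PP(R(X)\neq S)\to0\), Fano's inequality gives \(H(S\mid X)\to0\). This proves the lower bound. It also shows that \(V_k(S)\geq k\GH(S)\) for every \(k\).

\smallskip

For the upper bound, let \(R_k=R(X)\) for an optimal tuple \(X\). Conditioning on \(R_k\) and using the monotonicity of \(\GH=U_0\), we get
\[k\GH(S)\leq V_k(S)\leq H(R_k)+k\GH(R_k)\leq H(R_k)+k\GH(S).\]
As \(H(R_k)\leq|\Omega|\), it follows that \(\GH(R_k)\to\GH(S)\). So every subsequential limit \(R\) in law satisfies \(R\preceq S\) and \(\GH(R)=\GH(S)\). By strict monotonicity (Proposition~\ref{prop:axioms}), \(R\) has the law of \(S\). Hence \(H(R_k)\to H(S)\).
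\end{proof}

\begin{thm}\label{thm:mi}
For \(b>1\), put
\[V=\frac1b\sum_{k\geq1}\Big(1-\frac1b\Big)^{k-1}V_k.\]
Then \(V\) is invariant, continuous, strictly monotone, additive and strictly subadditive, with \(V(\{X\})=H(X)\) and \(V(A)=b\log|A|\). For \(b\leq1\), no functional has these properties.
\end{thm}

\begin{proof}
The weights are positive, with sum \(1\) and mean \(b\). Since \(0\leq V_k\leq k\log|\Omega|\), the series converges uniformly on each frame. By Lemma~\ref{lem:Vk}, it remains to check the two cases of equality.

\smallskip

Suppose that \(S\preceq T\) and \(V(S)=V(T)\). Then \(V_k(S)=V_k(T)\) for every \(k\), so \(\GH(S)=\GH(T)\) by Lemma~\ref{lem:limit}. Hence the two laws coincide.

\smallskip

Suppose that \(V(S)=V(S_1)+V(S_2)\). The same equality then holds for every \(V_k\), and Lemma~\ref{lem:limit} gives
\[\EE\log|S|=\EE\log|S_1\times S_2|\qquad\text{and}\qquad H(S)=H(S_1)+H(S_2).\]
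Since \(S\subseteq S_1\times S_2\), the first identity forces \(S=S_1\times S_2\) almost surely. Then \(H(S)\) is the joint entropy of \(S_1\) and \(S_2\), and the second identity says that they are independent.

\smallskip

For the last assertion, let \(Z\) be a fair bit and put \(S=\{(0,Z),(1,1-Z)\}\). It is a bijective image of \(\{0,1\}\times\{Z\}\), so a functional with the stated properties gives it the value \(b+1\). Both marginals of \(S\) equal \(\{0,1\}\), and \(S\) is not a product. Hence \(b+1<2b\).
\end{proof}

Table~\ref{tab:compare} lists the properties that separate these functionals. All four are invariant, monotone, additive and subadditive. The functional \(V\) fails coarsening by Corollary~\ref{cor:nomi}, since it satisfies the other axioms. The upper entropy is not strictly monotone, since it gives a fair coin and the set \(\{0,1\}\) the same value.

\begin{table}[ht]
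\centering\small
\begin{tabular}{lcccc}
\toprule
Property & \(\GH\) & \(\AU\) & \(U_\theta/\theta\), \(0<\theta<1\) & \(V\)\\
\midrule
Extends Shannon entropy & No & Yes & Yes & Yes\\
Coarsening & Yes & Yes & Yes & No\\
Strict monotonicity & Yes & No & Yes & Yes\\
Strict subadditivity & No & No & No & Yes\\
\bottomrule
\end{tabular}
\medskip
\caption{Four entropies of a belief function.}\label{tab:compare}
\end{table}

\appendix

\section{Typical sequences}\label{app:typical}

The \emph{type} of a sequence is its empirical distribution. We use three standard bounds \citep[Ch.~2]{CK}. Sequences of length \(n\) over \(r\) letters have at most \((n+1)^r\) types. At most \(2^{nH(\tau)}\) sequences have type \(\tau\). Given one sequence, at most \(2^{nv}\) second sequences have a prescribed joint type with it, where \(v\) is the conditional entropy of the second letter given the first under that type.

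\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Consider distributions \(\tau\) on the pairs \((A,x)\) with \(A\) focal and \(x\in A\). Let \(h(\tau)\) be the entropy of \(x\) under \(\tau\), and \(v(\tau)\) its conditional entropy given \(A\). By uniform continuity, there is \(\delta>0\) such that both change by at most \(\gamma/2\) when \(\tau\) moves by at most \(\delta\) in \(\ell^1\). Take \(n\) so large that the number of joint types is at most \(L^{1/2}\), and \(L^{1/2}\leq L/2\).

Let \(E\) be the event that the type of the \(n\) factors of \(S^n\) is within \(\delta\) of \(m_S\). For large \(n\), it has probability at least \(1-\eps\). Let \(C_1,\dots,C_J\) be the type classes of \(\Omega^n\), so that \(J\leq L/2\) for large \(n\). By symmetry under permutations of the coordinates, \(\PP(E,\ x\in S^n)\) is constant on each class.

\smallskip

Suppose that \(p_j>0\). Then there are joint types whose first marginal is within \(\delta\) of \(m_S\) and whose second marginal is the type of \(C_j\). Choose one, \(\tau\), with the largest \(v(\tau)\). The counting bounds give
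\[|C_j|\leq2^{nh(\tau)}\qquad\text{and}\qquad p_j|C_j|=\EE\big[\mathbf 1_E|S^n\cap C_j|\big]\leq L^{1/2}2^{nv(\tau)}.\]
Let \(X\) be the selection of \(S\) with kernel \(\tau(\cdot\mid A)\), chosen arbitrarily when \(\tau\) gives \(A\) no mass. The law of \((S,X)\) is within \(\delta\) of \(\tau\). Hence \(h(\tau)\leq H(X)+\gamma/2\) and \(v(\tau)\leq H(X\mid S)+\gamma/2\), and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let \(\kappa\) be the kernel of \(Y\) and \(p\) its law. Let \(\kappa^n(\cdot\mid T^n)\) and \(p^n\) be the corresponding product measures, so that \(p^n(y)=\EE\,\kappa^n(y\mid T^n)\). Define
\[T'=\big\{y\in T^n:\ 2^{-nv}/L\leq\kappa^n(y\mid T^n)\leq2^{-nv}L,\quad p^n(y)\leq2^{-nh}L\big\}.\]
The variables \(-\log\kappa(Y\mid T)\) and \(-\log p(Y)\) have means \(v\) and \(h\). Their second moments are at most \(2|\Gamma|\), because \(t\log^2t\leq2\) on \([0,1]\). Chebyshev's inequality therefore gives
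\[\EE\big[1-\kappa^n(T'\mid T^n)\big]\leq\frac{4|\Gamma|}{\gamma^2n}.\]
For large \(n\) this is at most \(\eps/2\), whatever \(Y\) is. By Markov's inequality, the event \(G=\{\kappa^n(T'\mid T^n)\geq1/2\}\) has probability at least \(1-\eps\). On \(G\) we have \(|T'|\,2^{-nv}L\geq1/2\), which is the first bound.

If \(y\) belongs to \(T'\) with positive probability, then
\[\PP(y\in T')\,2^{-nv}/L\leq p^n(y)\leq2^{-nh}L.\]
Dividing by \(\PP(G)\geq1/2\) gives the second bound.
\end{proof}

\section{A formula through Dempster's rule}\label{app:dempster}

The \emph{commonality function} of a random set \(T\) is \(Q(A)=\PP(A\subseteq T)\), for nonempty \(A\). Dempster's rule intersects independent random sets and conditions on a nonempty intersection. It multiplies commonality functions, up to a constant factor \citep[Ch.~3]{Shafer}.

For each nonempty proper subset \(B\) of \(\Omega\), choose \(y_B\geq0\). Take the \emph{simple support function} that has mass \(2^{-y_B}\) on \(\Omega\) and the remaining mass on \(\Omega\setminus B\). The Dempster combination of all these has commonality function
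\[Q_y(A)\propto2^{-\psi_y(A)},\qquad\text{where}\quad\psi_y(A)=\sum\nolimits_By_B\mathbf 1_{\{A\cap B\neq\emptyset\}}.\]

\begin{prop}\label{prop:dempster}
Put \(Z_k(y)=\sum_{x\in\Omega^k}Q_y(R(x))\). For every random set \(S\subseteq\Omega\),
\begin{equation}\label{eq:dempster}
V_k(S)=\inf_{y\geq0}\sum\nolimits_Am_S(A)\log\frac{Z_k(y)}{Q_y(A)}.
\end{equation}
\end{prop}

\begin{proof}
Attach the multiplier \(y_B\) to the constraint \(\Pl_{R(X)}(B)\leq\Pl_S(B)\) in \eqref{eq:Vk}. This gives
\[V_k(S)=\max_X\inf_{y\geq0}\big(H(X)-\EE\psi_y(R(X))+\EE\psi_y(S)\big),\]
where the law of \(X\) now ranges over the whole simplex. The expression is continuous and concave in this law, and affine in \(y\). Since the simplex is compact, the minimax theorem \citep{Sion} allows the two operations to be exchanged. By Gibbs' inequality, the maximum of the first two terms is \(\log\sum_x2^{-\psi_y(R(x))}\). The constant factor in \(Q_y\) cancels, and \eqref{eq:dempster} follows.
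\end{proof}

\citet{JS16,JS18} impose five conditions on the values of an entropy. It should extend Shannon entropy, be additive, be nonnegative and vanish only under certainty, have complete ignorance as its unique maximum, and increase with the frame under complete ignorance. By Theorem~\ref{thm:mi}, \(V\) satisfies all five together with subadditivity.

\smallskip

They also require consistency with the semantics of the theory: a transform to probabilities that is used in the definition should carry Dempster's rule to the normalized pointwise product. If \eqref{eq:dempster} is taken as the definition, the only transform involved sends \(Q\) to the probability on \(\Omega^k\) proportional to \(Q(R(x))\), and it has this property. In this sense \(V\) answers their question positively. The semantic requirement concerns the form of a definition, and we make no claim about stricter readings of it.

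\end{document}
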